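\documentclass[a4paper]{article}
\usepackage[a4paper,top=3cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{example}[definition]{Example}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{remark}[definition]{Remark}

\DeclareMathOperator{\PG}{PG}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\cL}{\mathcal{L}}

\title{Cameron-Liebler sets of $k$-spaces in $\PG(n,q)$ with small parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Blokhuis, De Boeck and D'haeseleer \cite{BDD} proved a non-existence theorem for Cameron-Liebler sets of $k$-spaces in $\PG(n,q)$ with small parameter $x$. We give a short proof that uses only double counting. It shows more: if $n\geq 2k+1$ and $0<x<\frac{q^{n-k}-1}{q^{k+1}-1}$, then $x=1$. For $n\geq 2k+2$ this bound is sharp.
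\end{abstract}

\textbf{Keywords}: Cameron-Liebler set, Boolean degree $1$ function, Grassmann graph.
\par
\textbf{MSC 2020 codes}: 05B25, 51E20, 05E30.

\section{Introduction}
The line classes named after Cameron and Liebler arose in their study \cite{CL} of collineation groups with equally many orbits on points and on lines. Drudge \cite{Drudge} developed their theory in $\PG(n,q)$. The notion was then extended to $k$-spaces, in $\PG(2k+1,q)$ in \cite{RSV} and in $\PG(n,q)$ in \cite{BDD,FI}. The size of such a set is measured by its parameter $x$. The $k$-spaces through a point form an example with $x=1$, and the $k$-spaces in a hyperplane form an example with $x=\frac{q^{n-k}-1}{q^{k+1}-1}$. This note is about the values in between.

The main theorem of Blokhuis, De Boeck and D'haeseleer \cite[Section 4]{BDD} (see also \cite{BDDcor}) excludes, for $n\geq 3k+2$ and $q\geq3$, all parameters from $2$ up to a bound below $q^{\frac n2-k}$. Their proof bounds the number of mutually disjoint elements by a method of Metsch \cite{Metsch}, finds a point-pencil in the set by the Hilton-Milner theorem for vector spaces \cite{HM}, and ends with an induction on $x$. It needs a long series of estimates.

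Several related results are known. Ihringer \cite{IhrEM} derived a bound from his work on the Erd\H{o}s matching problem for vector spaces. De Beule, Mannaert and Storme \cite{DMS} proved for $n\geq 3k+3$ that $x>1$ implies $x\geq\frac{q^{n-k}-1}{q^{2k+2}-1}+1$, by restricting the set to subspaces and using results of \cite{BDD}. In \cite{DMS2} they obtained a bound of order $q^{n-\frac{5k}{2}-1}$. When $n-2k$ is large enough in terms of $q$, Ihringer \cite{IhrRamsey} classified all Cameron-Liebler sets by means of Ramsey theory; see also \cite{Filmus}. The threshold $\frac{q^{n-k}-1}{q^{k+1}-1}$ appears in the degree $1$ case of a recent theorem of Filmus and Ihringer \cite[Theorem 1.8]{FI2}, which needs $k$ to be large in terms of $q$ and of a bound on $x$.

We work directly with the weights that a Cameron-Liebler set assigns to the points. This is a standard tool, used for instance in \cite{BDD,Filmus,IhrRamsey}, and we recall it in Section \ref{sec2}. In Section \ref{sec3} we prove two lemmas. The first, which is the main observation of this note, says that a small non-empty Cameron-Liebler set contains all $k$-spaces through some $(k-1)$-space. The second says that this forces $x-1$ to be an integer multiple of $\frac{q^{n-k}-1}{q^{k+1}-1}$. In Section \ref{sec4} we conclude, for all $q$ and all $n\geq2k+1$, that $1$ is the only possible parameter with $0<x<\frac{q^{n-k}-1}{q^{k+1}-1}$, and we deduce the theorem of \cite{BDD}. None of the results cited above is used in the proofs.

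\section{The description by weights}\label{sec2}
Throughout, dimensions are projective, $q$ is a prime power, $k\geq 1$ and $n\geq 2k+1$. We write $\qbin ab=\prod_{i=0}^{b-1}\frac{q^{a-i}-1}{q^{b-i}-1}$ for the Gaussian binomial coefficient. In a $d$-space with $d\geq k$, every point lies in $\qbin dk$ of the $k$-spaces, and every two distinct points lie in $\qbin{d-1}{k-1}$ of them. We put
\[
\theta_d=\frac{q^{d+1}-1}{q-1}\qquad\text{and}\qquad h=\frac{\theta_{n-k-1}}{\theta_k}=\frac{q^{n-k}-1}{q^{k+1}-1}\;.
\]
So $\theta_d$ is the number of points of a $d$-space, and $h\geq q^{n-2k-1}\geq1$.

Given a real \emph{weight} $w(P)$ for each point $P$, the weight of a subspace $\tau$ is $w(\tau)=\sum_{P\in\tau}w(P)$.

\begin{definition}
A set $\cL$ of $k$-spaces in $\PG(n,q)$ is a \emph{Cameron-Liebler set} if the points can be given real weights such that every $k$-space in $\cL$ has weight $1$ and every other $k$-space has weight $0$. Its \emph{parameter} is $x=|\cL|/\qbin nk$.
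\end{definition}

In other words, the characteristic vector of $\cL$ lies in the row space of the incidence matrix of points and $k$-spaces. This is the first of the equivalent definitions in \cite[Theorem 2.9]{BDD}.

\begin{example}[{\cite[Example 3.3]{BDD}}]\label{hyperplane}
Give weight $\frac{1}{\theta_k}$ to the points of a hyperplane $H$ and weight $-\frac{\theta_{k-1}}{q^k\theta_k}$ to all other points. A $k$-space in $H$ has weight $1$. Any other $k$-space has $\theta_{k-1}$ points in $H$ and $q^k$ points outside $H$, so it has weight $0$. Hence the $k$-spaces in $H$ form a Cameron-Liebler set, with parameter $\qbin{n}{k+1}/\qbin nk=h$.
\end{example}

From here on, $\cL$ is a Cameron-Liebler set of $k$-spaces in $\PG(n,q)$ with parameter $x$ and weights $w$.

\begin{lemma}\label{count}
The whole space $\PG(n,q)$ has weight $x$, and $\theta_k\,w(\tau)$ is an integer for every $(k+1)$-space $\tau$.
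\end{lemma}
\begin{proof}
Adding the weights of all $k$-spaces in a $d$-space $\tau$, we see that $\tau$ contains exactly $\qbin dk w(\tau)$ elements of $\cL$. Now take $d=n$ and $d=k+1$, and note that $\qbin{k+1}{k}=\theta_k$.
\end{proof}

\section{Properties of Cameron-Liebler sets with small parameter}\label{sec3}
We first show that, if $x<h$, every weight is larger than the negative weight in Example \ref{hyperplane}. The weight of a suitable $(k-1)$-space can then not be cancelled inside any $k$-space.

\begin{lemma}\label{star}
If $0<x<h$, then there is a $(k-1)$-space $\sigma$ such that all $k$-spaces through $\sigma$ belong to $\cL$.
\end{lemma}
\begin{proof}
Adding the weights of all $k$-spaces through a point $P$, and using that the total weight is $x$, we find
\[
\qbin nk w(P)+\qbin{n-1}{k-1}\bigl(x-w(P)\bigr)\geq 0\;.
\]
Since $\qbin nk/\qbin{n-1}{k-1}=\theta_{n-1}/\theta_{k-1}$ and $\theta_{n-1}-\theta_{k-1}=q^k\theta_{n-k-1}$, this reads $q^k\theta_{n-k-1}\,w(P)\geq-\theta_{k-1}\,x$. As $x<\theta_{n-k-1}/\theta_k$, it follows that
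\begin{align}\label{lower}
w(P)>-\frac{\theta_{k-1}}{q^k\theta_k}\qquad\text{for every point }P\;.
\end{align}
Since $x>0$, we can choose $\pi\in\cL$. The space $\pi$ has weight $1$ and contains $\theta_k$ subspaces of dimension $k-1$, and each point of $\pi$ lies in $\theta_{k-1}$ of them. Their average weight is therefore $\theta_{k-1}/\theta_k$. Let $\sigma$ be one of them with $w(\sigma)\geq\theta_{k-1}/\theta_k$.

Any $k$-space through $\sigma$ consists of $\sigma$ and $q^k$ further points, so its weight is positive by \eqref{lower}. Hence it belongs to $\cL$.
\end{proof}

\begin{lemma}\label{integer}
If all $k$-spaces through some $(k-1)$-space $\sigma$ belong to $\cL$, then $\frac{x-1}{h}$ is an integer.
\end{lemma}
\begin{proof}
Put $t=1-w(\sigma)$. In every $k$-space through $\sigma$, the points outside $\sigma$ have total weight $t$. There are $\theta_{n-k}=1+q\theta_{n-k-1}$ such $k$-spaces, and they partition the points outside $\sigma$. Similarly, a $(k+1)$-space $\tau$ through $\sigma$ is the union of $q+1$ of them. Hence
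\[
x=w(\sigma)+\theta_{n-k}\,t=1+q\theta_{n-k-1}\,t\qquad\text{and}\qquad w(\tau)=w(\sigma)+(q+1)t=1+qt\;.
\]
So $\frac{x-1}{h}=\theta_k\,qt=\theta_k\,w(\tau)-\theta_k$, which is an integer by Lemma \ref{count}.
\end{proof}

\begin{remark}
The relation between $x$ and $w(\tau)$ in this proof is a special case of the identity in \cite[Lemma 2.12]{BDD}, which for lines can be found in \cite{Drudge}. The idea of restricting $x-1$ by an integrality condition in the subspaces through an element of $\cL$ occurs in \cite[Section 5]{DMS}, for subspaces of dimension at least $2k+1$.
\end{remark}

\section{Classification results}\label{sec4}

\begin{theorem}\label{gap}
Let $\cL$ be a Cameron-Liebler set of $k$-spaces in $\PG(n,q)$, $n\geq 2k+1$, with parameter $0<x<\frac{q^{n-k}-1}{q^{k+1}-1}$. Then $x=1$.
\end{theorem}
\begin{proof}
By Lemmas \ref{star} and \ref{integer}, $\frac{x-1}{h}$ is an integer. As $0<x<h$ and $h\geq1$, this integer lies strictly between $-1$ and $1$, so it is $0$.
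\end{proof}

For $n\geq 2k+2$ we have $h>1$, and Example \ref{hyperplane} shows that the bound cannot be improved.

We finish with the main theorem of \cite{BDD}. It is stated there for $n\geq 3k+2$ and $q\geq 3$; here $n\geq2k+2$ suffices and $q$ is arbitrary.

\begin{theorem}
If $n\geq 2k+2$, then no Cameron-Liebler set of $k$-spaces in $\PG(n,q)$ has a parameter $x$ with
\[
2\leq x\leq \frac{1}{\sqrt[8]{2}}\,q^{\frac{n}{2}-\frac{k^2}{4}-\frac{3k}{4}-\frac{3}{2}}(q-1)^{\frac{k^2}{4}-\frac{k}{4}+\frac{1}{2}}\sqrt{q^2+q+1}\;.
\]
\end{theorem}
\begin{proof}
We have
\[
(q-1)^{\frac{k^2}{4}-\frac{k}{4}+\frac{1}{2}}\sqrt{q^2+q+1}=(q-1)^{\frac{k^2-k}{4}}\sqrt{q^3-1}<q^{\frac{k^2}{4}-\frac k4+\frac32}\;.
\]
So such a parameter would satisfy $2\leq x<q^{\frac n2-k}\leq q^{n-2k-1}\leq h$, where $\frac n2-k\leq n-2k-1$ because $n\geq 2k+2$. This contradicts Theorem \ref{gap}.
\end{proof}

\end{document}
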